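\documentclass[runningheads,envcountsame,a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Alphabet}{\mathrm{Alph}}
\newcommand{\fac}{\mathrm{Fac}}
\newcommand{\Powers}{\mathrm{Powers}}

\title{A short proof of the bounds on the number of $k$-powers in a finite word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the bounds on the number of $k$-powers}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$k$-power} consists of $k$ consecutive copies of a non-empty word.
Li, Pachocki and Radoszewski proved that, for $k\ge2$, the largest possible number of
distinct $k$-powers in a word of length $n$ is at least
$\frac{n}{k-1}-\Theta(\sqrt n)$ and at most $\frac{n-1}{k-1}$.
We give a short self-contained proof. The powers whose roots are conjugate to a word $z$
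are counted with the help of one factor of $zzz\cdots$ that is absent from the word.
The cycle space used in earlier proofs is replaced by the fact that a connected graph
on $v$ vertices has at least $v-1$ edges.
\end{abstract}

\section{Introduction}

For an integer $k\ge2$, a \emph{$k$-power} is a word $u^k$ with $u$ non-empty. We write
$N(n,k)$ for the largest number of distinct $k$-powers that occur in a single word of
length $n$. Fraenkel and Simpson~\cite{FS} showed that $N(n,2)<2n$ and conjectured that
$$N(n,2)\le n-1,$$
which was proved by Brlek and Li~\cite{BL}. For larger exponents, the bounds
$N(n,3)\le\frac45n$ and $N(n,k)\le\frac{n-1}{k-2}$ were obtained in~\cite{KRRW}
and~\cite{Li}, respectively. Li, Pachocki and Radoszewski then found the leading term
for every $k$.

\begin{thm}[Li, Pachocki and Radoszewski~\cite{LPR}]
\label{th:main}
For all integers $k\ge2$ and $n\ge1$,
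$$\frac{n}{k-1}-\Theta(\sqrt n)\le N(n,k)\le\frac{n-1}{k-1}.$$
\end{thm}

They deduced the upper bound from a statement about all exponents at once.

\begin{thm}[Li, Pachocki and Radoszewski~\cite{LPR}]
\label{th:all}
A word of length $n\ge1$ with $\sigma$ distinct letters contains at most $n-\sigma$
distinct powers of exponent at least $2$.
\end{thm}

In this note we give a simpler proof of both theorems. The plan, which is to charge
powers to closed walks in Rauzy graphs, remains that of Brlek and Li~\cite{BL,BL2}.
The closest earlier proof, and the simplest one we know, is in Sections~2 and~3 of
Tomita, Guo and~I~\cite{TGI}, who go on to improve the upper bound by a logarithmic
term; see also Hamai~\cite{Hamai}. We take two devices from~\cite{TGI}: counting in all
the Rauzy graphs at once, and labelling a closed walk by a prefix of $zzz\cdots$ for a
suitable root $z$. The latter goes back to the maximal edges of~\cite{BL}. What changes
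is the proof of each of the two main steps.

\begin{itemize}
\item \emph{There are few closed walks.} In~\cite{BL,TGI,Hamai} one finds the
lexicographically extreme edge of each walk, shows that these edges are distinct, deduces
that the cycle vectors are linearly independent, and applies the dimension formula for the
cycle space. We delete one edge from each walk and check, by induction on the length of
the root, that no component falls apart (Lemma~\ref{l:few}).
\item \emph{There are enough closed walks.} In~\cite{LPR,TGI,Hamai} one computes the size
of a class of powers from its top exponent and the number of conjugates attaining it, and
then proves that the top powers cover all periodic factors of a certain length. We need
neither the computation nor the covering: one absent factor gives an injection directly,
for all exponents together (Lemma~\ref{l:enough}).
\end{itemize}

The passage from Theorem~\ref{th:all} to $k$-powers and the words used for the lower bound
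are those of~\cite{LPR}. We estimate the lower bound for every $n$, without optimizing
the constant.

\section{Preliminaries}

For a word $w$, we denote by $|w|$ its length, by $\Alphabet(w)$ the set of its letters,
and by $\fac(w)$ the set of its \emph{non-empty} factors. The set $\Powers(w)$ consists of
the words in $\fac(w)$ of the form $u^e$ with an integer $e\ge2$, and $N_k(w)$ is the
number of $k$-powers in $\fac(w)$. For non-empty $u$, the infinite word $uuu\cdots$ is
written $u^\omega$.

The words $st$ and $ts$ are called \emph{conjugate}. If $u$ and $z$ are conjugate, then
$u^\omega$ and $z^\omega$ have the same factors. A non-empty word is \emph{primitive} if
it is not of the form $u^e$ with $e\ge2$, and \emph{unbordered} if none of its non-empty
proper prefixes is also a suffix. We use two textbook facts~\cite[Chapters 1 and 5]{Lothaire}.
First, every non-empty word equals $u^e$ for exactly one primitive word $u$, its
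\emph{primitive root}, and one $e\ge1$. Second, every primitive word has an unbordered
conjugate, for instance the lexicographically least one.

In each conjugacy class of primitive words we fix an unbordered word, called the
\emph{representative} of the class.

\begin{lem}
\label{l:rep}
If $z\ne z'$ are representatives and $z'$ occurs in $z^\omega$, then $|z'|<|z|$.
\end{lem}

\begin{proof}
A factor of $z^\omega$ of length $|z|$ is conjugate to $z$. A longer factor has period
$|z|$, so it is not unbordered. \qed
\end{proof}

\section{Marked edges in Rauzy graphs}

In this section and the next one, $w$ is a word of length $n\ge1$ and
$\sigma=|\Alphabet(w)|$. We say that a representative $z$ \emph{marks} a word $y$ if
\begin{center}
$y$ is a prefix of $z^\omega$ longer than $z$, and\\
all the factors of $z^\omega$ of length $|y|$ occur in $w$.
\end{center}
A word is marked by at most one representative. Indeed, if both $z$ and $z'$ mark it,
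then $z'$ occurs in $z^\omega$ and $z$ occurs in $(z')^\omega$, so $z=z'$ by
Lemma~\ref{l:rep}.

Let $\Gamma(w)$ be the undirected graph with vertex set $\fac(w)$ in which every
$y\in\fac(w)$ with $|y|\ge2$ serves as an edge, joining the prefix and the suffix of $y$
of length $|y|-1$. Loops and parallel edges are allowed. This is the union of the Rauzy
graphs~\cite{Rauzy} of $w$, with the orientation forgotten. Sliding a window along $w$
connects all the factors of a given length, so $\Gamma(w)$ has $n$ components.

\begin{lem}
\label{l:few}
At most $n-\sigma$ words are marked.
\end{lem}

\begin{proof}
Every marked word is an edge of $\Gamma(w)$. We show, by induction on $p=|z|$, that the
ends of an edge $y$ marked by $z$ are joined by a walk of unmarked edges.

For $0\le i<p$, let $y_i$ be the factor of $z^\omega$ of length $|y|$ that starts after
$i$ letters. These words occur in $w$, and the edges $y_0=y,y_1,\ldots,y_{p-1}$ form a
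closed walk. Thus the walk $y_1,\ldots,y_{p-1}$, which is empty if $p=1$, joins the ends
of $y$. As $z$ is unbordered, none of $y_1,\ldots,y_{p-1}$ begins with $z$. By
Lemma~\ref{l:rep}, each of them is therefore unmarked or marked by a representative
shorter than $z$. In the second case the induction hypothesis lets us replace it by a
walk of unmarked edges. This completes the induction.

It follows that $\Gamma(w)$ still has $n$ components after all the marked edges, say $M$
of them, are deleted. A graph with $|\fac(w)|$ vertices and $n$ components has at least
$|\fac(w)|-n$ edges. Hence
$$|\fac(w)|-\sigma-M\ge|\fac(w)|-n,$$
that is, $M\le n-\sigma$. \qed
\end{proof}

\section{Upper bound for $N(n,k)$}

The \emph{class} of a representative $z$ is the set of words in $\Powers(w)$ whose
primitive root is conjugate to $z$. It remains to compare each class with the words that
$z$ marks, and then to pick out the $k$-powers.

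\begin{lem}
\label{l:enough}
A representative $z$ marks at least as many words as there are in its class.
\end{lem}

\begin{proof}
Let $p=|z|$ and let $x$ be a shortest factor of $z^\omega$ that does not occur in $w$.
Then $z$ marks one word of each length strictly between $p$ and $|x|$.

Consider a power $u^e$ in the class, where $u$ is conjugate to $z$ and $e\ge2$. The first
occurrence of $x$ in $u^\omega$ starts after $d$ letters, for some $0\le d<p$. It does
not fit inside the prefix $u^e$, because $u^e$ occurs in $w$. Therefore
$$p<ep-d<|x|.$$
The number $ep-d$ determines $e$ and $d$, since $0\le d<p$. In turn $d$ determines $u$,
since moving the first $d$ letters of $u$ to its end gives the first $p$ letters of $x$.
So $u^e\mapsto ep-d$ is an injection from the class to the lengths of the words marked
by~$z$. \qed
\end{proof}

\begin{example}
Let $w=\mathtt{0100101001}$ and $z=\mathtt{01}$. The shortest factor of $z^\omega$ absent
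from $w$ is $x=\mathtt{10101}$, and $z$ marks $\mathtt{010}$ and $\mathtt{0101}$. The
class of $z$ consists of $(\mathtt{01})^2$, for which $d=1$, and $(\mathtt{10})^2$, for
which $d=0$. They are sent to the lengths $3$ and $4$. In $\Gamma(w)$, the two marked
edges can be bypassed along the unmarked edges $\mathtt{101}$ and $\mathtt{1010}$.
\end{example}

\begin{proof}[of Theorem~\ref{th:all}]
Every word in $\Powers(w)$ lies in some class, and no word is marked by two
representatives. By Lemma~\ref{l:enough} there are at least $|\Powers(w)|$ marked words,
and by Lemma~\ref{l:few} there are at most $n-\sigma$. \qed
\end{proof}

\begin{thm}[Upper Bound]
\label{th:upper}
For every $k\ge2$ and every non-empty word $w$,
$$N_k(w)\le\frac{|w|-|\Alphabet(w)|}{k-1}.$$
\end{thm}

\begin{proof}
For a primitive factor $u$ of $w$, let $e$ be the largest integer with $u^e\in\fac(w)$.
Then $u$ is the primitive root of exactly $e-1$ words in $\Powers(w)$. Among them,
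$\lfloor e/k\rfloor\le\frac{e-1}{k-1}$ are $k$-powers. Summing over $u$ gives
$N_k(w)\le|\Powers(w)|/(k-1)$, and Theorem~\ref{th:all} applies. \qed
\end{proof}

\section{Lower bound for $N(n,k)$}

Following~\cite{LPR}, we concatenate the blocks $q_i=(\mathtt{10}^i)^{k-1}$ for
$i=1,2,\ldots$ The first $m$ blocks have total length $(k-1)\,m(m+3)/2$.

\begin{thm}[Lower Bound]
\label{th:lower}
For all $k\ge2$ and $n\ge1$, the prefix $w$ of length $n$ of $q_1q_2q_3\cdots$ satisfies
$$N_k(w)>\frac{n}{k-1}-3\sqrt{2n}-2.$$
\end{thm}

\begin{proof}
Let $m\ge0$ be the number of complete blocks in $w$, so that
$$\frac{m(m+3)}2\le\frac{n}{k-1}<\frac{(m+1)(m+4)}2.$$
The left inequality gives $m\le\sqrt{2n}$. For $1\le i<m$, the block $q_i$ and its
neighbours provide the factor $\mathtt0^{i-1}q_i\mathtt{10}^i$ of $w$. It contains the
$k$-powers $(\mathtt0^j\mathtt{10}^{i-j})^k$ for $0\le j<i$, and different pairs $(i,j)$
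give different words. Hence
$$N_k(w)\ge\frac{m(m-1)}2=\frac{(m+1)(m+4)}2-3m-2>\frac{n}{k-1}-3\sqrt{2n}-2,$$
as required. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Theorem~\ref{th:lower} gives the left inequality. Theorem~\ref{th:upper} gives the right
one, because $|\Alphabet(w)|\ge1$. \qed
\end{proof}

\end{document}
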